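\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmC}{Theorem C$^{+}$}
\newtheorem*{ott}{Omitting Types Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\st}{\operatorname{\mathbf{st}}}
\newcommand{\fin}{\operatorname{\mathbf{fin}}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\SPOT}{\mathbf{SPOT}}
\newcommand{\ISPT}{\mathbf{ISPT}}
\newcommand{\BSPT}{\mathbf{BSPT}}
\newcommand{\SP}{\mathbf{SP}'}

\begin{document}
\title{Infinitesimals without Choice, by omitting types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hrbacek and Katz proved by class forcing that the nonstandard set
theory $\SPOT$ is a conservative extension of $\ZF$. We give a short
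proof that needs no forcing relation and no ultrapower. It consists
of omitting a single type, and its only set-theoretic ingredient is
the compactness of the Cantor space. The same argument shows that
Idealization with arbitrary parameters can be added conservatively,
which answers two questions from their paper.
\end{abstract}

\maketitle

\section{Introduction}

A nonstandard natural number determines an ultrafilter on the standard
subsets of $\N$. One might therefore expect every theory of
infinitesimals to depend on some form of the Axiom of Choice. Hrbacek
and Katz~\cite{HK} showed otherwise: their theory $\SPOT$ supports the
infinitesimal Calculus, yet it proves no $\in$-sentence that $\ZF$
does not. The purpose of this paper is to prove their theorem by
elementary model theory.

\subsection{$\SPOT$ and its conservativity}
The language of $\SPOT$ has the symbol $\in$ and a unary predicate
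$\st$ (``standard''). The quantifiers $\forall^{\st}$ and
$\exists^{\st}$ are relativized to $\st$. The theory consists of
$\ZF$, with its schemata for $\in$-formulas only, and three further
principles.

\medskip\noindent
$\mathbf{T}$ (Transfer)\quad
$\forall^{\st}x\,\phi(x)\to\forall x\,\phi(x)$, for each $\in$-formula
$\phi$ with standard parameters.

\medskip\noindent
$\mathbf{O}$ (Nontriviality)\quad
$\exists\nu\in\N\;\forall^{\st}n\in\N\;(n\ne\nu)$.

\medskip\noindent
$\SP$ (Standard Part)\quad
$\forall A\subseteq\N\;\exists^{\st}B\subseteq\N\;
\forall^{\st}n\in\N\;(n\in B\leftrightarrow n\in A)$.

\medskip
The main theorem of~\cite{HK} is as follows.

\begin{thmA}
Every $\in$-sentence provable in $\SPOT$ is provable in $\ZF$.
\end{thmA}

Section~\ref{spot} contains the whole proof. Section~\ref{ideal},
which is not needed for Theorem~A, adapts it to the stronger theories
$\ISPT$ and $\BSPT$ defined there.

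\begin{thmC}
Both $\ISPT$ and $\BSPT$ are conservative over $\ZF$.
\end{thmC}

Theorem~C of~\cite{HK} allows only standard parameters in
Idealization. Theorem~C$^{+}$ removes this restriction.

\subsection{Avoiding forcing}
The proof in~\cite[Section~4]{HK} combines forcing notions of Enayat
and Spector into a proper class forcing. It defines a forcing
relation, proves a version of \L o\'s's Theorem with the help of the
Reflection Principle, diagonalizes a sequence of conditions to secure
$\SP$, and establishes a forcing theorem for the resulting extended
ultrapower. The later papers~\cite{H,HK2} refer to~\cite{HK} for the
result, and we know of no other proof.

An omitting types argument can ensure that every $A$ satisfies at
least one formula from a countable list. It does not apply directly to
$\SP$, because ``$A$ and $B$ agree at all standard $n$'' is an infinite
conjunction. We replace this conjunction by a single formula, ``$A$ and
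$B$ agree below $c_i$,'' where $c_0,c_1,\ldots$ are constants for
nonstandard numbers. Any given formula leaves some $c_i$ unmentioned,
and when consistency is tested, that constant can be read as an
ordinary large number. It is then enough to approximate $B$ to each
\emph{finite} precision, and no diagonalization is needed.

The tools are classical. Omitting types over an elementary diagram is
the familiar way to prove the theorem of Keisler and Morley~\cite{KM}
on end extensions of models of $\ZF$. The use of K\"onig's Lemma to
control the sets coded in a nonstandard model goes back to
Scott~\cite{S}; see Keisler~\cite{K} for its connection with Standard
Part in arithmetic. The reduction to countable models is taken
from~\cite{HK}, where Lemma~4.9 also decides a subset of $\N$ one digit
at a time. What we add is the choice of the theory and of the type to
be omitted.

\section{Conservativity of $\SPOT$ by omitting types}\label{spot}

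We obtain Theorem~A from the following statement, which is also the
form in which it is established in~\cite{HK}.

\begin{proposition}\label{main}
Every countable model $\M=(M,\in^{\M})$ of $\ZF$ has a countable
elementary extension $\M^*$ that satisfies $\SPOT$ when $\st$ is
interpreted as $M$.
\end{proposition}

\begin{proof}[Proof of Theorem A]
If $\ZF$ does not prove the $\in$-sentence $\theta$, take a countable
model $\M$ of $\ZF+\neg\theta$. Then $\M^*$ satisfies
$\SPOT+\neg\theta$.
\end{proof}

\subsection{Two classical facts}
We write $\omega$ for the natural numbers of the metatheory and $\N$
for those of the set theory under discussion. Models need not be
well-founded or $\omega$-standard. Numbers are von Neumann ordinals,
so $x\cap n$ is the part of $x$ below $n$.

A formula $\phi(x)$ is \emph{consistent with} a theory $\Theta$ if
$\Theta+\exists x\,\phi(x)$ has a model. A model \emph{omits} a set of
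formulas $\Sigma(x)$ if none of its elements satisfies all of them.
The theory $\Theta$ \emph{locally omits} $\Sigma(x)$ if for each
$\phi(x)$ consistent with $\Theta$ there is $\sigma\in\Sigma$ such
that $\phi\wedge\neg\sigma$ is consistent with $\Theta$.

\begin{ott}[{\cite[Theorems 2.2.9 and 2.2.15]{CK}}]
If a consistent theory in a countable language locally omits each of
countably many sets $\Sigma_r(x)$, then it has a countable model that
omits all of them.
\end{ott}

The second fact is the compactness of the Cantor space. Call a
nonempty family of sets \emph{directed} if any two of its members have
a common subset that belongs to the family.

\begin{lemma}[in $\ZF$]\label{konig}
Let $\cX$ be a directed family of nonempty subsets of $\cP(\N)$. There
is $B\subseteq\N$ such that for all $X\in\cX$ and $\ell\in\N$, some
$x\in X$ satisfies $x\cap\ell=B\cap\ell$.
\end{lemma}

\begin{proof}
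Call $s\subseteq\ell$ \emph{$\ell$-good} if every $X\in\cX$ has an
element $x$ with $x\cap\ell=s$. The empty set is $0$-good. If $s$ is
$\ell$-good, then $s$ or $s\cup\{\ell\}$ is $(\ell+1)$-good. Otherwise
two members of $\cX$ witness the two failures, and a member of $\cX$
included in both has no element $x$ with $x\cap\ell=s$. Let
$s_0=\emptyset$; let $s_{\ell+1}=s_\ell$ if this set is
$(\ell+1)$-good, and $s_{\ell+1}=s_\ell\cup\{\ell\}$ otherwise. Put
$B=\bigcup_\ell s_\ell$. Then $B\cap\ell=s_\ell$ is $\ell$-good for
every $\ell$.
\end{proof}

\subsection{The extension}
Fix a countable $\M\vDash\ZF$. Let $\N^{\M}$ and $\cP(\N)^{\M}$ be the
sets of those elements of $M$ that $\M$ regards as natural numbers and
as subsets of $\N$, respectively. Add to the $\in$-language a name for
each element of $M$ and new constants $c_i$ for $i\in\omega$. Let $D$
be the elementary diagram of $\M$, and put
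\begin{align*}
\Theta&=D\cup\{\,c_i\in\N\wedge m<c_i \mid
   i\in\omega,\ m\in\N^{\M}\,\},\\
\Sigma(x)&=\{\,x\cap c_i\ne B\cap c_i \mid
   i\in\omega,\ B\in\cP(\N)^{\M}\,\}.
\end{align*}
Every formula in the variable $x$ can be written as $\phi(x,\bar c)$,
where $\bar c=c_0,\ldots,c_{k-1}$ for some $k\in\omega$ and $\phi$ is
an $\in$-formula with parameters from $M$. We abbreviate
``$n_0,\ldots,n_{k-1}$ are natural numbers greater than $m$'' to
$\bar n>m$.

\begin{lemma}\label{crit}
The formula $\phi(x,\bar c)$ is consistent with $\Theta$ if and only
if $\M\vDash\exists\bar n>m\;\exists x\;\phi(x,\bar n)$ for every
$m\in\N^{\M}$. In particular, $\Theta$ is consistent.
\end{lemma}

\begin{proof}
A model of $\Theta+\exists x\,\phi(x,\bar c)$ satisfies each of these
sentences, with $\bar c$ as the witness for $\bar n$. It also
satisfies $D$, so the sentences hold in $\M$.

Conversely, given a finite part of $\Theta$, take $m\in\N^{\M}$ above
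all the lower bounds that it imposes on the constants. Interpret
$\bar c$ by numbers $\bar n>m$ such that
$\M\vDash\exists x\,\phi(x,\bar n)$, and the other $c_i$ by $m+1$.
This makes $\M$ a model of the finite part together with
$\exists x\,\phi(x,\bar c)$, and the Compactness Theorem applies. For
the last assertion, take $\phi$ to be $x=x$.
\end{proof}

\begin{lemma}\label{omit}
The theory $\Theta$ locally omits $\Sigma(x)$.
\end{lemma}

\begin{proof}
Let $\phi(x,c_0,\ldots,c_{k-1})$ be consistent with $\Theta$. Working
in $\M$, use Separation to form the subsets
\[
X_m=\{\,x\cap\N \mid \exists\bar n>m\;\phi(x,\bar n)\,\}
\qquad(m\in\N)
\]
of $\cP(\N)$. They decrease with $m$, and they are nonempty by
Lemma~\ref{crit}. Still in $\M$, let $B$ be given by
Lemma~\ref{konig} for the family $\{X_m\mid m\in\N\}$. For every $m$,
taking $\ell=n_k=m+1$, we get $n_0,\ldots,n_k>m$ and $x$ such that
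\[
\phi(x,n_0,\ldots,n_{k-1})\ \wedge\ x\cap n_k=B\cap n_k .
\]
By Lemma~\ref{crit}, the formula
$\phi(x,c_0,\ldots,c_{k-1})\wedge x\cap c_k=B\cap c_k$ is consistent
with $\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Let $\M^*$ be a countable model of $\Theta$ that omits $\Sigma(x)$.
Since $\M^*\vDash D$, we may regard $\M$ as an elementary submodel of
$\M^*$. This gives $\ZF$ and Transfer. The number $c_0$ witnesses
Nontriviality. Finally, let $A\subseteq\N$ in $\M^*$. As $\Sigma(x)$
is omitted, $A\cap c_i=B\cap c_i$ for some $i$ and some standard
$B\subseteq\N$. All standard numbers lie below $c_i$, so $A$ and $B$
have the same standard elements. Hence $\SP$ holds.
\end{proof}

\emph{Theorem A is now proved.}

\section{Idealization with arbitrary parameters}\label{ideal}

In the following principles $\phi$ is an $\in$-formula with arbitrary
parameters, $A$ is any set, and $\forall^{\st\fin}$ ranges over
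standard finite sets. The first is due to Nelson~\cite{N}.

\medskip\noindent
$\mathbf{I}$ (Idealization)
\[
\forall^{\st\fin}a\;\exists y\;\forall u\in a\;\phi(u,y)
\ \leftrightarrow\ \exists y\;\forall^{\st}u\;\phi(u,y).
\]
$\mathbf{BI}$ (Bounded Idealization)
\[
\forall^{\st\fin}a\subseteq A\;\exists y\;\forall u\in a\;\phi(u,y)
\ \leftrightarrow\ \exists y\;\forall^{\st}u\in A\;\phi(u,y).
\]
$\mathbf{B}$ (Boundedness)\quad
$\forall x\;\exists^{\st}y\;(x\in y)$.

\medskip
The theory $\ISPT$ is $\SPOT+\mathbf{I}$, and $\BSPT$ is
$\SPOT+\mathbf{B}+\mathbf{BI}$. Theorem~C$^{+}$ follows from the next
proposition just as Theorem~A follows from Proposition~\ref{main}.

\begin{proposition}\label{main2}
Every countable model $\M$ of $\ZF$ has countable elementary
extensions $\M^*$ and $\M^{b}$ that satisfy $\ISPT$ and $\BSPT$,
respectively, when $\st$ is interpreted as $M$.
\end{proposition}

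\subsection{Finite sets in place of numbers}
We keep the language of Section~\ref{spot}. Let $F$ be the set of
elements of $M$ that are finite in the sense of $\M$. With $\psi(v,x)$
ranging over $\in$-formulas, put
\begin{align*}
\Theta'&=D\cup\{\,c_i\text{ is finite}\wedge b\subseteq c_i \mid
   i\in\omega,\ b\in F\,\},\\
\Sigma'(x)&=\{\,x\cap\N\cap c_i\ne B\cap c_i \mid
   i\in\omega,\ B\in\cP(\N)^{\M}\,\},\\
\Gamma_\psi(x)&=\{\,\psi(b,x)\mid b\in F\,\}\cup
   \{\,\neg\psi(c_i,x)\mid i\in\omega\,\}.
\end{align*}
Write $\bar d\supseteq b$ for ``$d_0,\ldots,d_{k-1}$ are finite sets
that include $b$.'' Then $\phi(x,\bar c)$ is consistent with $\Theta'$
if and only if
\begin{equation}\label{crit2}
\M\vDash\exists\bar d\supseteq b\;\exists x\;\phi(x,\bar d)
\quad\text{for every }b\in F.
\end{equation}
The proof is that of Lemma~\ref{crit}: given a finite part of
$\Theta'$, let $b$ be the union in $\M$ of the lower bounds it
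imposes, and interpret $\bar c$ by $\bar d$ and the other constants by
$b$. In particular, $\Theta'$ is consistent.

\begin{lemma}\label{omit2}
The theory $\Theta'$ locally omits $\Sigma'(x)$ and each
$\Gamma_\psi(x)$.
\end{lemma}

\begin{proof}
Let $\phi(x,c_0,\ldots,c_{k-1})$ be consistent with $\Theta'$.

For $\Sigma'$, work in $\M$ and let
$X_b=\{x\cap\N\mid\exists\bar d\supseteq b\;\phi(x,\bar d)\}$ for
finite $b$. These sets are nonempty by~\eqref{crit2}. They form a
subset of $\cP(\cP(\N))$ by Separation, and it is directed because
$X_{b\cup b'}\subseteq X_b\cap X_{b'}$. Let $B$ be given by
Lemma~\ref{konig}. For any finite $b$, choose $\ell\in\N$ with
$b\cap\N\subseteq\ell$. There are $\bar d\supseteq b$ and $x$ with
$\phi(x,\bar d)$ and $x\cap\ell=B\cap\ell$, hence
$x\cap\N\cap b=B\cap b$. Taking $d_k=b$ in~\eqref{crit2}, we see that
$\phi\wedge x\cap\N\cap c_k=B\cap c_k$ is consistent with $\Theta'$.

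For $\Gamma_\psi$, we are done if $\phi\wedge\neg\psi(b,x)$ is
consistent with $\Theta'$ for some $b\in F$. Otherwise
$\phi\wedge\psi(b,x)$ is consistent with $\Theta'$ for every $b\in F$.
By~\eqref{crit2}, $\M$ then has $\bar d\supseteq b$ and $x$ with
$\phi(x,\bar d)\wedge\psi(b,x)$. Taking $d_k=b$ again, we see that
$\phi\wedge\psi(c_k,x)$ is consistent with $\Theta'$.
\end{proof}

\subsection{Proof of Proposition~\ref{main2}}
Let $\M^*\succ\M$ be a countable model of $\Theta'$ that omits
$\Sigma'$ and all the $\Gamma_\psi$. Each $c_i$ contains every
standard set, so $\ZF$, $\mathbf{T}$ and $\SP$ hold as before. A
number greater than all elements of the finite set $c_0\cap\N$
witnesses $\mathbf{O}$. Since the $\Gamma_\psi$ are omitted and
finitely many parameters can be coded by one, we have, for each
$\in$-formula $\psi(v)$ with parameters from $\M^*$:
\begin{equation}\label{over}
\text{if $\psi(b)$ holds for all $b\in F$, then $\psi(c_i)$ holds for
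some $i$.}
\end{equation}

We also need the fact that \emph{elements of standard finite sets are
standard}. Let $m<n$ with $n\in\N$ standard. By $\SP$, some standard
$B\subseteq\N$ has the same standard elements as $m$. Then
$n\notin B$, and the least number $j\notin B$ is standard. We have
$j\notin m$, and either $j=0$ or $j-1\in m$. Thus $m=j$ is standard.
The fact follows, since a standard finite set is the range of a
standard function on a standard number.

This fact gives the right-to-left implication of $\mathbf{I}$. For the
other implication, apply~\eqref{over} to the formula
$\exists y\,\forall u\in v\,\phi(u,y)$. So $\M^*\vDash\ISPT$.

To get $\BSPT$ we pass to the bounded sets, as is customary
(see~\cite{KR} and~\cite[Section~7.2]{HK}). Let $\M^b$ be the
substructure of $\M^*$ formed by the elements of standard sets; it
includes $M$. Any finitely many $\bar z$ in $\M^b$ belong to one
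standard set $Z$. For each $\in$-formula $\chi$, Collection in $\M$
provides a standard $Y$ such that
\[
\forall\bar z\in Z\;\bigl(\exists y\,\chi(y,\bar z)\to
\exists y\in Y\,\chi(y,\bar z)\bigr)
\]
holds in $\M$, and hence in $\M^*$. By the Tarski--Vaught test,
$\M\prec\M^b\prec\M^*$. Therefore $\M^b$ satisfies $\ZF$, $\mathbf{T}$
and $\mathbf{B}$, and it inherits $\mathbf{O}$, $\SP$ and the
right-to-left implication of $\mathbf{BI}$.

Assume the left side of $\mathbf{BI}$ in $\M^b$. For $b\in F$ the set
$b\cap A$ is standard, being an element of the standard finite set
$\cP(b)$. So~\eqref{over} applies in $\M^*$ to
$\exists y\,\forall u\in v\cap A\;\phi(u,y)$. It yields $i$ such that
$\M^*\vDash\exists y\,\forall u\in d\;\phi(u,y)$, where $d=c_i\cap A$.
If $Z$ is standard and $A\in Z$, then $d\in\cP(\bigcup Z)$; hence $d$
lies in $\M^b$. By elementarity, a suitable $y$ exists in $\M^b$. As
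$d$ contains every standard element of $A$, the right side of
$\mathbf{BI}$ holds. \qed

\section{Final remarks}

\subsection{The cited theorem}
The Omitting Types Theorem involves nothing specific to set theory,
and its proof is the usual Henkin construction. Add constants
$e_0,e_1,\ldots$ and enlarge the theory one sentence at a time,
preserving consistency. Decide every sentence, supply a witness $e_j$
for every accepted existential sentence, and for each pair $(r,j)$
accept $\neg\sigma(e_j)$ for some $\sigma\in\Sigma_r$. For the last
task, write the conjunction of the sentences added so far as
$\chi(e_j,\bar e)$, and apply the hypothesis to
$\exists\bar y\,\chi(x,\bar y)$. The resulting complete theory has a
model in which every element is named by some $e_j$, and this model
omits each $\Sigma_r$.

\subsection{Why infinitely many constants}
With a single nonstandard constant $c$, the type of
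Section~\ref{spot} could not be omitted. Indeed, if $x=\{c-1\}$ agreed
below $c$ with a standard $B\subseteq\N$, then $B$ would be nonempty
and have no standard element, contrary to Transfer. The fresh constant
$c_k$ in Lemma~\ref{omit} is free to be much smaller than the
constants already mentioned.

\subsection{Questions of Hrbacek and Katz}
Theorem~C$^{+}$ gives a positive answer to the first question in
Problem~(2) of~\cite[Section~8.1]{HK}, and Proposition~\ref{main2}
gives a positive answer to Problem~(3). The supplementary Theorems~B
and~D of~\cite{HK} concern Standardization and Choice schemata for
formulas that contain $\st$. We make no claim about those schemata.

\end{document}
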